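\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sing}{Sing}
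\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\red}{red}

\title{On the motive of Hessian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The desingularized Hessian of a general cubic hypersurface is a Calabi--Yau variety with an involution. We show that on its vanishing motive this involution extends to an action of $\fS_3$. More generally, $\fS_d$ acts on the vanishing motive of the polarized Hessian of a form of degree $d$. For cubics of any dimension we deduce Bloch's conjecture for the involution, the generalized Hodge conjecture for the very general Hessian, and a splitting which generalizes the pentahedron of Sylvester. We also prove that the cohomology of the cubic modulo $3$ occurs in that of its Hessian. For a cubic fourfold, the primitive cohomology of the singular surface of the Hessian is the sum of two Hodge structures with $h^{2,0}=35$ and $h^{2,0}=20$. Finally, we prove a conjecture of Bricalli, Favale and Pirola on the canonical class of this surface.
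\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a complex vector space of dimension $n+1$ and let $X=V(f)\subset\bP^n=\bP(V)$ be a smooth cubic. We write $H_f$ for its Hessian matrix and $\cH_f=V(\det H_f)$ for its Hessian hypersurface. In low dimension, $\cH_f$ has some remarkable properties.
\begin{itemize}
\item For $n=2$, a general cubic and its Hessian have the same nine flexes, so their Jacobians have the same $3$-torsion (see \cite{AD}).
\item For $n=3$, the ten nodes of a general $\cH_f$ are the vertices of the pentahedron of Sylvester, and the very general Hessian K3 surface has Picard number $16$ (see \cite{DvG}).
\item For $n=4$, a general $\cH_f$ is singular along a curve of genus $26$, from which Adler obtained new abelian varieties attached to $X$ (see \cite[Appendices IV and V]{AR}).
\end{itemize}

In arbitrary dimension, Bricalli, Favale and Pirola \cite{BFP} described $Y=\Sing(\cH_f)$ and proved that, for $f$ general,
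$$\Gamma_f=\{([x],[y])\in\bP^n\times\bP^n \mid H_f(x)\cdot y=0\}$$
is a desingularization of $\cH_f$. For cubic fourfolds they computed the numerical invariants of the surface $Y$. These agree with the invariants obtained from a general symmetric matrix of linear forms. The projective geometry of these loci has been studied further in \cite{BFP2} and \cite{Bri}.

In this paper we study the Hodge theory and the algebraic cycles of $\Gamma_f$. We show that the three phenomena above have a common cause, and that they persist in every dimension.

\smallskip

The construction works in any degree. Assume from now on that $d\geq3$, $n\geq 2$ and $(d,n)\neq(3,2)$. Given a form $f$ of degree $d$, let $T$ be the symmetric $d$-linear form with $T(x,\dots,x)=f(x)$. The \emph{polarized Hessian} of $f$ is
$$\Gamma=\Gamma_f=\{(x_1,\dots,x_{d-1})\in(\bP^n)^{d-1}\mid T(x_1,\dots,x_{d-1},\,\cdot\,)=0\}.$$
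For $d=3$ it is the variety above. Let $U\subset\bP(\Sym^dV^*)$ be the dense open set over which $\Gamma$ is a smooth complete intersection. For $[f]\in U$, the variety $\Gamma$ has trivial canonical bundle and dimension
$$e=(d-2)n-1.$$
Its \emph{vanishing motive} $\ft(\Gamma)$ is obtained from its rational Chow motive by removing the Tate motives that come from $(\bP^n)^{d-1}$. The group $\fS_{d-1}$ acts on $\Gamma$ by permuting the factors; for $d=3$ it is generated by an involution $\tau$. For a partition $\lambda$ of $d$, we denote by $[\lambda]$ the corresponding irreducible representation of $\fS_d$, so that $[(d)]$ is trivial.

\begin{thmA}[Hidden symmetry and zero-cycles]
Let $[f]\in U$. The action of $\fS_{d-1}$ on $\ft(\Gamma)$, twisted by $\sgn^n$, extends to an action of $\fS_d$. Hence there is a decomposition of Chow motives
$$\ft(\Gamma)\simeq\bigoplus_{\lambda\vdash d}[\lambda]\otimes M_\lambda .$$
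If $H_\lambda$ is the Hodge structure of $M_\lambda$, the following hold.
\begin{enumerate}[(a)]
\item $H_{(d)}$ is of Calabi--Yau type and has the same number of moduli as $X$: one has $h^{e,0}=1$, and $H_{(d)}^{e-1,1}$ is the degree $d$ part of the Jacobian ring of $f$.
\item For $\lambda\neq(d)$ one has $\CH_0(M_\lambda)=0$, and $[\lambda]\otimes H_\lambda$ is supported on a divisor of $\Gamma$. In particular, $\fS_{d-1}$ acts on zero-cycles of degree $0$ by the same character $\sgn^n$ as on $H^{e,0}(\Gamma)$, as Bloch's conjecture predicts.
\item Among the complete intersections close to $\Gamma$, the polarized Hessians are exactly those whose holomorphic $e$-form remains in $H_{(d)}\otimes\bC$.
\end{enumerate}
\end{thmA}

This decomposition cannot be refined in families, and this determines the coniveau filtration.

\begin{thmB}[Generalized Hodge conjecture]
Every non-zero $H_\lambda$ defines an absolutely irreducible local system on $U$. If $d\leq n+1$ and $f$ is very general, the generalized Hodge conjecture holds for $\Gamma_f$. In particular, it holds for the desingularized Hessian of a very general cubic of any dimension at least $2$.
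\end{thmB}

The next result links the cohomology of the Hessian to that of $X$. For a prime $p$, let $\overline H(X)$ be the quotient of $H^{n-1}_{\mathrm{prim}}(X,\bZ)\otimes\bF_p$ by the radical of the intersection form.

\begin{thmC}[Congruence between a hypersurface and its Hessian]
Assume that $d=p$ is prime. Then $\overline H(X)$ is a non-zero irreducible representation of $\pi_1(U)$. It occurs exactly once as a composition factor of the reduction of $H_{(p)}$ modulo $p$.
\end{thmC}

For example, the $3$-torsion of the intermediate Jacobian of a cubic threefold is a subquotient of $H^3(\Gamma_f,\bF_3)$. Likewise, the monodromy of the $27$ lines on a cubic surface factors through the monodromy modulo $3$ of its Hessian K3 surface.

For cubics, the two remaining summands come from the singular locus.

\begin{thmD}[Sylvester decomposition]
Let $f$ be a general cubic form, with $n\geq 3$.
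\begin{enumerate}[(a)]
\item There is a natural desingularization $\hat Y$ of $Y=\Sing(\cH_f)$ such that $M_{(2,1)}\oplus M_{(1,1,1)}$ is a direct summand of $\fh(\hat Y)(-1)$. Moreover
$$h^{n-2,1}(H_{(2,1)})=\frac{(n-2)n(n+2)}{3},\qquad h^{n-2,1}(H_{(1,1,1)})=\binom{n+1}{3}.$$
\item If $n\leq5$, so that $Y$ is smooth, the relation $H_f(x)\cdot y=0$ defines a correspondence $\sigma$ of degree $n$ on $Y$. One has
$$H^{n-3}_{\mathrm{prim}}(Y,\bQ)(-1)\simeq H_{(2,1)}\oplus H_{(1,1,1)},$$
and $(-1)^n\sigma$ acts on the two summands as $-1$ and $2$ respectively.
\end{enumerate}
\end{thmD}

For $n=3$, the second summand is spanned by the differences of the five faces of the pentahedron. For $n=4$, the Jacobian of $Y$ is isogenous to a product of abelian varieties of dimensions $16$ and $10$. The splitting of this Jacobian goes back to Adler, and we claim no novelty for it. For fourfolds we obtain the following.

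\begin{thmE}[Hessian of cubic fourfolds]
Let $X=V(f)$ be a general cubic fourfold.
\begin{enumerate}[(a)]
\item $H^2_{\mathrm{prim}}(Y,\bQ)$ is the sum of two Hodge structures, with Hodge numbers $(35,160,35)$ and $(20,84,20)$. The Hodge numbers of $H_{(3)}$ are $(1,20,85,20,1)$.
\item If $X$ is very general, $Y$ has Picard number $1$.
\item Let $H$ be the hyperplane class. The $2$-torsion class $K_Y-3H$ is the class of the double cover of $Y$ given by the rulings of the polar quadrics. This proves \cite[Conjecture 5.4]{BFP}.
\end{enumerate}
\end{thmE}

The main idea is to replace $\Gamma$ by the hypersurface $\cT=\{T=0\}\subset(\bP^n)^d$. It has the same vanishing motive up to a twist, and the whole group $\fS_d$ acts on it. A transposition which moves the last factor acts on $\Gamma$ as the identity outside a divisor, while the fixed locus of a $d$-cycle is $X$ itself.

The tools that we combine are known. The passage from $\Gamma$ to $\cT$ is the Cayley trick, which we use in the form proved by Jiang \cite{Jia}. The use of the several determinantal models of one tensor is classical; see \cite{BHK} for K3 surfaces and \cite{HT} for threefolds. For $(d,n)=(3,3)$, the action of $\tau$ on zero-cycles is given by the theorem of Bloch, Kas and Lieberman on Enriques surfaces \cite{BKL}. Theorem B relies on Brylinski's Radon transform \cite{Bry}, and Theorem C on a standard comparison of Euler characteristics modulo $p$ (see \cite{Ill}).

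The condition $d\leq n+1$ in Theorem B is a real limitation of our method. If $\lambda$ has more than $n+1$ parts, then $H_\lambda$ has Hodge coniveau at least $2$, and we only prove that it is supported on a divisor.

\smallskip

The paper is organized as follows. Section \ref{SEC:not} fixes the notation. In Section \ref{SEC:action} we construct the action of $\fS_d$ and study zero-cycles. In Section \ref{SEC:hodge} we complete the proof of Theorem A and prove Theorem B. Section \ref{SEC:modp} contains the proof of Theorem C. In Section \ref{SEC:cubics} we return to cubics and prove Theorems D and E.

\section{Polarized Hessians and vanishing motives}
\label{SEC:not}

Unless otherwise stated, Chow groups, motives and cohomology have rational coefficients. We use the same letter for a point of $\bP^n$ and for a vector representing it. We set
$$\cT=\cT_f=\{(x_1,\dots,x_d)\in(\bP^n)^d\mid T(x_1,\dots,x_d)=0\},$$
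an $\fS_d$-invariant hypersurface of dimension $dn-1=e+2n$.

\begin{lemma}
The hypersurface $\cT$ is smooth if and only if $\Gamma$ is smooth of dimension $e$. This condition defines a non-empty open set $U$. For $[f]\in U$, the hypersurface $X$ is smooth, and $\Gamma$ is irreducible with trivial canonical bundle.
\end{lemma}

\begin{proof}
Write a point of $(\bP^n)^d$ as $(b,z)$ with $b\in(\bP^n)^{d-1}$. It is a singular point of $\cT$ exactly when $b\in\Gamma$ and the differential of $T(\,\cdot\,,z)$ vanishes at $b$. Such a $z$ exists if and only if the $n+1$ equations of $\Gamma$ have dependent differentials at $b$. This proves the first claim.

The hypersurfaces $\cT_f$ are the preimages of the hyperplanes under the morphism
\begin{equation}
\label{EQ:mu}
\mu:(\bP^n)^d\to\bP(\Sym^dV),\qquad (x_1,\dots,x_d)\mapsto x_1\cdots x_d,
\end{equation}
so $U\neq\emptyset$ by Bertini's theorem. A singular point $x$ of $X$ gives a singular point $(x,\dots,x)$ of $\cT$. The last assertions follow from the Lefschetz hyperplane theorem and from adjunction.
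\end{proof}

Fix $[f]\in U$, let $W$ be either $\Gamma$ or $\cT$, and set $m=\dim W$. A cycle class or a cohomology class on $W$ is \emph{ambient} if it is a polynomial in the hyperplane classes of the factors. By the weak and hard Lefschetz theorems, all of $H^k(W)$ is ambient for $k\neq m$. The intersection form is non-degenerate on the ambient cohomology, by the Hodge--Riemann relations. We denote its orthogonal complement by $H_{\van}(W)\subset H^m(W)$.

Choose a graded linear section of the map from ambient cycle classes to ambient cohomology classes. By averaging, we may take it equivariant for $\fS_{d-1}$ if $W=\Gamma$, and for $\fS_d$ if $W=\cT$. Let $a_i$ and $a_i^\vee$ be the lifts of dual homogeneous bases. Then
$$\pi_W=\Delta_W-\sum_i a_i^\vee\times a_i$$
is a projector commuting with the group. We set $\ft(W)=(W,\pi_W)$. Its cohomology is $H_\van(W)$, and $\CH_0(\ft(W))$ is the group $\CH_0(W)_0$ of zero-cycles of degree $0$.

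An ambient cycle might be homologically trivial without being zero. To deal with this, we call a correspondence from $W_1$ to $W_2$ \emph{negligible} if it is a sum of products $b\times a$, where $a\in\CH(W_2)$ is homologically trivial. We write $\equiv$ for equality modulo negligible correspondences.

\begin{lemma}
\label{LEM:negl}
Negligible correspondences between smooth projective varieties form a two-sided ideal of square zero. They act as zero on cohomology and on homologically trivial cycles. If the cohomology class of $a\in\CH(W)$ is ambient, then $\pi_W\circ(b\times a)\equiv0$.
\end{lemma}

\begin{proof}
All the claims follow from the formulas
$$\gamma\circ(b\times a)=b\times\gamma_*a,\qquad (b\times a)\circ\gamma=({}^t\gamma_*b)\times a,\qquad (b\times a)_*z=\deg(b\cdot z)\,a.\qedhere$$
\end{proof}

\section{The action of the symmetric group}
\label{SEC:action}

In this section we construct the decomposition of Theorem A and prove part (b). Let $\Pi=\Gamma\times\bP^n$. It is a smooth subvariety of codimension $n$ in $\cT$. The inclusion $i:\Pi\to\cT$ and the projection $q:\Pi\to\Gamma$ define correspondences
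$$\varphi=i_*q^*:\fh(\Gamma)(-n)\to\fh(\cT),\qquad \psi={}^t\varphi=q_*i^*:\fh(\cT)\to\fh(\Gamma)(-n).$$

We recall the Cayley trick \cite[Theorem 3.1]{Jia}. Let $Z\subset B$ be the zero locus of a regular section of a vector bundle $\mathcal E$ of rank $r$. Let $D\subset\bP(\mathcal E)$ be the corresponding divisor, of class $\zeta=c_1(\cO(1))$, and define $\varphi$ and $\psi$ as above by means of $\bP(\mathcal E|_Z)\subset D$. Then
$$\CH(D)\simeq\bigoplus_{k=0}^{r-2}\zeta^k\cdot\CH(B)\ \oplus\ \CH(Z).$$
The inclusion of the last summand is $\varphi$, and the projection onto it is $(-1)^{r-1}\psi$.

We apply this with $r=n+1$ and $B=W\times(\bP^n)^{d-1}$, for $W=\Gamma$ and $W=\cT$, to the classes of the diagonals. We obtain
\begin{equation}
\label{EQ:cayley}
\psi\circ\varphi=(-1)^n\Delta_\Gamma,\qquad \Delta_\cT=(-1)^n\varphi\circ\psi+\sum_k b_k\times c_k,
\end{equation}
where the cycles $c_k$ are ambient.

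\begin{proposition}
\label{PROP:iso}
In cohomology, $\varphi$ and $\psi$ preserve both the ambient and the vanishing parts. The morphism $\Phi=\pi_\cT\varphi\pi_\Gamma:\ft(\Gamma)(-n)\to\ft(\cT)$ is an isomorphism of Chow motives, and for all $g\in\fS_d$ one has
$$\Phi^{-1}g\,\Phi\equiv(-1)^n\pi_\Gamma\,\psi g\varphi\,\pi_\Gamma.$$
\end{proposition}

\begin{proof}
It is clear that $\psi$ sends ambient classes to ambient classes. The class of $\Pi$ lies in $H^{2n}(\cT)$ and $2n<\dim\cT$, so it is ambient. By the projection formula, $\varphi$ preserves ambient cohomology too. Since $\varphi$ and $\psi$ are adjoint, they also preserve the orthogonal complements.

Set $\Psi=(-1)^n\pi_\Gamma\psi\pi_\cT$. By the above and Lemma \ref{LEM:negl},
$$\pi_\cT\varphi\pi_\Gamma\equiv\pi_\cT\varphi,\qquad \pi_\Gamma\psi\pi_\cT\equiv\pi_\Gamma\psi.$$
Then \eqref{EQ:cayley} gives $\Psi\Phi\equiv\pi_\Gamma$ and $\Phi\Psi\equiv\pi_\cT$. Negligible endomorphisms have square zero, so both composites are invertible. Hence $\Phi$ is an isomorphism and $\Phi^{-1}\equiv\Psi$. The last formula follows because $g$ commutes with $\pi_\cT$.
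\end{proof}

We now define the action of $\fS_d$ on $\ft(\Gamma)$ by
$$r(g)=\sgn(g)^n\,\Phi^{-1}g\,\Phi .$$
Since $\Phi$ commutes with $\fS_{d-1}$, we have $r(g)=\sgn(g)^ng$ for $g\in\fS_{d-1}$. The algebra $\bQ[\fS_d]$ is a product of matrix algebras over $\bQ$, and projectors split in the category of motives. We therefore obtain the decomposition
$$\ft(\Gamma)\simeq\bigoplus_\lambda[\lambda]\otimes M_\lambda.$$

Let $E\subset\Gamma$ be the closed set where the bilinear form $T(x_1,\dots,x_{d-2},\,\cdot\,,\,\cdot\,)$ has corank at least $2$. Moving $x_{d-1}$ in the kernel of this form, we see that $E$ is covered by lines. Since $K_\Gamma$ is trivial, $E\neq\Gamma$.

\begin{lemma}
\label{LEM:rho}
Let $s=(d-1,d)$ and $\rho=\psi s\varphi$. Then $r(s)\equiv\pi_\Gamma\rho\pi_\Gamma$, and $\rho=\Delta_\Gamma+Z$ for a cycle $Z$ supported on $E\times E$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{PROP:iso}. The scheme $\Pi\cap s\Pi$ is the fiber product of $\Gamma$ with itself over $(\bP^n)^{d-2}$. The correspondence $\rho$ is the push-forward to $\Gamma\times\Gamma$ of the intersection class $\Pi\cdot s\Pi$ supported on this scheme.

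Over the open subset of $(\bP^n)^{d-2}$ where the corank is at most $1$, the projection from $\Gamma$ is proper and its non-empty fibers are reduced points. It is therefore a closed immersion. Over this open set, $\Pi\cap s\Pi$ is the reduced diagonal, which has the expected dimension $2(e+n)-(e+2n)=e$. Thus the diagonal appears in $\rho$ with multiplicity one. The rest of the fiber product lies in $E\times E$.
\end{proof}

\begin{theorem}
\label{THM:bloch}
The group $\fS_d$ acts trivially on $\CH_0(\ft(\Gamma))$ through $r$. Moreover, $\bigoplus_{\lambda\neq(d)}[\lambda]\otimes H_\lambda$ restricts to zero on the complement of $\bigcup_{g\in\fS_{d-1}}gE$. In particular, Theorem A(b) holds.
\end{theorem}

\begin{proof}
Every zero-cycle can be moved off $E$, so $Z$ acts as zero on $\CH_0(\Gamma)$. By Lemmas \ref{LEM:negl} and \ref{LEM:rho}, $r(s)$ is the identity on $\CH_0(\Gamma)_0$. The conjugates of $s$ generate $\fS_d$, so the whole group acts trivially. This means that $\CH_0(M_\lambda)=0$ for $\lambda\neq(d)$, and that each $g\in\fS_{d-1}$ acts on $\CH_0(\Gamma)_0$ as $\sgn(g)^n$.

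On $H_\van(\Gamma)$ we have $r(s)-1=Z_*$, and the image of $Z_*$ vanishes outside $E$. The transpositions $(k,d)$ are the conjugates of $s$ under $\fS_{d-1}$, so the image of each $r((k,d))-1$ vanishes outside a translate of $E$. These transpositions generate $\fS_d$. Hence the sum of these images is the sum of the non-trivial isotypic components.
\end{proof}

\begin{remark}
Since $H^1(\Gamma)=0$, the integral group $\CH_0(\Gamma)_0$ is torsion free by Roitman's theorem \cite{Roi}. The statement on the action of $\fS_{d-1}$ thus holds integrally. This group is also divisible. Hence, for $d=3$ and $n$ odd, $\CH_0(\Gamma/\tau)=\bZ$.
\end{remark}

\section{Hodge numbers and monodromy}
\label{SEC:hodge}

We first compute the two top Hodge pieces of each $H_\lambda$. We then let $f$ vary and prove Theorem B.

\subsection{Hodge numbers}
Let $R$ be the Jacobian ring of $T$, that is, the $\bZ^d$-graded coordinate ring of $V^d$ modulo the partial derivatives of $T$. We write $R_k$ for its part of degree $(k,\dots,k)$. Then $R_0=\bC$ and
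$$R_1=(V^*)^{\otimes d}\big/\,\mathfrak{gl}(V)^{\oplus d}\cdot T.$$

\begin{lemma}
\label{LEM:stab}
The map $\bC\oplus\mathfrak{sl}(V)^{\oplus d}\to(V^*)^{\otimes d}$ given by $(c,A_1,\dots,A_d)\mapsto cT+\sum_kA_k\cdot T$ is injective.
\end{lemma}

\begin{proof}
Take an element of the kernel. The vector field $(A_1,\dots,A_{d-1})$ preserves the span of the equations of $\Gamma$, so it is tangent to $\Gamma$. By the Lefschetz theorem and $e\geq2$, we have $H^0(T_\Gamma)\simeq H^0(\Omega_\Gamma^{e-1})=0$. Hence the first projection of $\Gamma$, which is irreducible, lies in an eigenspace of $A_1$.

On the other hand, the line bundles $\cO(1-k,-k,\dots,-k)$ on $(\bP^n)^{d-1}$ have no cohomology for $1\leq k\leq n+1$. The Koszul resolution gives $H^0(\mathcal I_\Gamma(1,0,\dots,0))=0$, so the first projection of $\Gamma$ spans $\bP^n$. Thus $A_1$ is a scalar, and therefore zero. By the symmetry of $T$, all the $A_k$ vanish, and then $c=0$.
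\end{proof}

Let $J_f$ be the Jacobian ideal of $f$, and let $\mathbf S_\lambda$ be the Schur functor of $\lambda$.

\begin{proposition}
\label{PROP:hodge}
The space $H_\lambda^{e,0}$ is a line for $\lambda=(d)$ and is zero otherwise. Moreover
$$H_\lambda^{e-1,1}\simeq
\begin{cases}
\Sym^dV^*/J_f^d & \text{if }\lambda=(d),\\
\mathbf S_{(d-1,1)}V^*/\mathfrak{sl}(V) & \text{if }\lambda=(d-1,1),\\
\mathbf S_\lambda V^* & \text{otherwise.}
\end{cases}$$
If $d\leq n+1$, then $H_\lambda^{e-1,1}\neq0$ for all $\lambda\neq (d)$.
\end{proposition}

\begin{proof}
Let $\Omega=\Omega_1\wedge\dots\wedge\Omega_d$, where $\Omega_k$ is the Euler $n$-form of the $k$-th factor. By the theorem of Batyrev and Cox \cite[Theorem 10.13]{BC}, the map $A\mapsto\mathrm{Res}(A\,\Omega/T^{n+1+k})$ induces an isomorphism
$$R_k\simeq H_\van^{e+n-k,\,n+k}(\cT),$$
provided that $e+n-k\neq dn/2-1$. As $e\geq2$, this condition holds for $k=0,1$.

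The form $T$ is invariant and $g^*\Omega=\sgn(g)^n\Omega$. So, for $k=0,1$, the action $r$ on $H_\van^{e-k,k}(\Gamma)$ corresponds to the action on $R_k$ by permutation of the factors. By Lemma \ref{LEM:stab}, $R_1$ is the quotient of $(V^*)^{\otimes d}$ by a subrepresentation isomorphic to
$$[(d)]\ \oplus\ \mathfrak{sl}(V)\otimes\big([(d)]\oplus[(d-1,1)]\big).$$
The formulas now follow from Schur--Weyl duality.

If $d\leq n+1$, every $\lambda$ has at most $n+1$ parts, so $\mathbf S_\lambda V^*\neq0$. Furthermore $n\geq3$, and hence
$$\dim\mathbf S_{(d-1,1)}V^*=(d-1)\binom{n+d-1}{d}\geq\frac{n(n+1)(n+2)}3>n(n+2)=\dim\mathfrak{sl}(V).\qedhere$$
\end{proof}

This proves Theorem A(a). For part (c), choose an $\fS_d$-stable complement $\Sigma$ to $\mathfrak{gl}(V)^{\oplus d}\cdot T$ in $(V^*)^{\otimes d}$. Every multilinear form close to $T$ is equivalent to some $T+u$, with $u\in\Sigma$ small, under an element of $\GL(V)^d$ close to the identity. Let $\Gamma_u$ and $\cT_u$ be the varieties defined by $T+u$. We identify their cohomology with that of $\Gamma$ and $\cT$ by parallel transport.

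\begin{corollary}
For $u\in\Sigma$ small, one has $H^{e,0}(\Gamma_u)\subset H_{(d)}\otimes\bC$ if and only if $T+u$ is symmetric. In other words, Theorem A(c) holds.
\end{corollary}

\begin{proof}
If $T+u$ is symmetric, Proposition \ref{PROP:hodge} applies to it. For the converse, observe that $\varphi$ is defined in the whole family and sends $H^{e,0}(\Gamma_u)$ to the line spanned by $\mathrm{Res}(\Omega/(T+u)^{n+1})$. The resulting period map is $\fS_d$-equivariant, since $g\cT_u=\cT_{gu}$. Its differential at $0$ is a non-zero multiple of the isomorphism $\Sigma\to R_1$, so it is injective near $0$. If the period of $u$ lies in $H_{(d)}\otimes\bC$, then it is fixed by $\fS_d$, and hence so is $u$.
\end{proof}

\subsection{Monodromy and the generalized Hodge conjecture}
We recall the following result (see \cite[\S5]{Bry} and \cite[Chapter IV]{KW}). Let $\bP$ be a projective space of dimension $N$, and let $p_1,p_2$ be the projections of the incidence divisor in $\bP\times\bP^\vee$. The Radon transform
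$$K\longmapsto{}^p\mathcal H^0\big(Rp_{2*}\,p_1^*K[N-1]\big)$$
induces an equivalence between the categories of perverse sheaves on $\bP$ and on $\bP^\vee$, both taken modulo the constant ones. In particular, the transform of a simple perverse sheaf has at most one non-constant composition factor.

\begin{proposition}
\label{PROP:irr}
For every $\lambda$, the local system $H_\lambda\otimes\bC$ on $U$ is irreducible or zero.
\end{proposition}

\begin{proof}
The morphism $\mu$ of \eqref{EQ:mu} is finite. By unique factorization, it is a connected Galois cover with group $\fS_d$ over a dense open subset of its image. As its source is smooth, $\mu_*\bC[dn]$ is the intermediate extension of its restriction to this subset. Twisting the action by $\sgn^n$, we can therefore write
$$\mu_*\bC[dn]=\bigoplus_\lambda[\lambda]\otimes K_\lambda$$
with each $K_\lambda$ a simple perverse sheaf.

By proper base change, the Radon transform of $\mu_*\bC[dn]$ restricts on $U$, up to shift, to the local system $H^{dn-1}(\cT_f,\bC)$. Thus $H_\lambda\otimes\bC$ is a direct summand of the restriction of the transform of $K_\lambda$. A simple perverse sheaf restricts on an open set to a simple one or to zero. It follows that $H_\lambda\otimes\bC$ has at most one non-trivial composition factor.

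This local system is semisimple by \cite[Th\'eor\`eme 4.2.6]{Del}, so it remains to show that it has no invariants. The universal hypersurface in $(\bP^n)^d\times\bP(\Sym^dV^*)$ is a projective bundle over $(\bP^n)^d$. It is smooth and projective, and its cohomology is generated by hyperplane classes. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}, every invariant class on $\cT_f$ is ambient.
\end{proof}

A Hodge structure has \emph{coniveau at least $c$} if $h^{a,b}=0$ whenever $b<c$. The generalized Hodge conjecture for $\Gamma$ asserts that every such rational sub-Hodge structure of $H^k(\Gamma)$ is supported in codimension $c$.

\begin{corollary}
\label{COR:coniveau}
Let $f$ be very general. If $H_\lambda$ contains a non-zero sub-Hodge structure of coniveau at least $c$, then $H_\lambda$ has coniveau at least $c$.
\end{corollary}

\begin{proof}
Trivialize the local system on the universal cover $\tilde U$. At a very general point, every Hodge class in $\mathrm{End}(H_\lambda)$ remains a Hodge class on all of $\tilde U$. Applying this to projectors, we see that every sub-Hodge structure remains one on $\tilde U$, with constant Hodge numbers. The set of sub-Hodge structures of coniveau at least $c$ is therefore stable under monodromy, and so is their sum. We conclude by Proposition \ref{PROP:irr}.
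\end{proof}

\begin{proof}[Proof of Theorem B]
The first claim is Proposition \ref{PROP:irr}. Assume that $d\leq n+1$ and that $f$ is very general. Ambient classes are algebraic, so we only have to consider a sub-Hodge structure $L\subset H^e(\Gamma)$ of coniveau at least $c\geq1$.

By Proposition \ref{PROP:hodge} and Corollary \ref{COR:coniveau}, the projection of $L$ to $H_{(d)}$ is zero. Theorem \ref{THM:bloch} then shows that $L$ is supported in codimension $1$. If $c\geq2$, the projection of $L$ to every copy of every other $H_\lambda$ is zero as well, because $H_\lambda^{e-1,1}\neq0$. In this case $L$ is ambient, and we are done.
\end{proof}

\section{Reduction modulo $p$}
\label{SEC:modp}

In this section $d=p$ is an odd prime, and we prove Theorem C. Let $G$ be the Grothendieck group of finite dimensional representations of $\pi_1(U)$ over $\bF_p$, modulo the class of the trivial representation. It is freely generated by the non-trivial irreducible representations.

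Let $K=\bQ_p(\zeta)$, where $\zeta$ is a primitive $p$-th root of unity. Its ring of integers $O$ has uniformizer $\varpi=1-\zeta$ and residue field $\bF_p$. If a representation $L$ over $\bQ$ or $K$ has a stable lattice, we denote by $\red(L)\in G$ the class of the reduction of this lattice. By the Brauer--Nesbitt theorem, it does not depend on the lattice.

\begin{proposition}
\label{PROP:congr}
In $G$ one has
$$\red\big(H^{n-1}_{\mathrm{prim}}(X)\big)=\sum_{k=0}^{p-1}(-1)^k\red\big(H_{(p-k,1^k)}\big).$$
\end{proposition}

\begin{proof}
Let $C\subset\fS_p$ be the subgroup generated by a $p$-cycle $c$. Its fixed locus in $\cT$ is $X$, embedded diagonally, and it acts freely on $\cT^\circ=\cT\setminus X$. Over $U$, the pairs $(\cT,X)$ form an equivariantly locally trivial family. So $\pi_1(U)$ acts on all the cohomology groups below.

A character $\chi:C\to O^*$ defines an $O$-local system $\mathcal L_\chi$ of rank one on $Q=\cT^\circ/C$, such that $H_c^*(Q,\mathcal L_\chi)\otimes K$ is the eigenspace $H^*_c(\cT^\circ,K)_\chi$. Since $\chi$ is trivial modulo $\varpi$, there is an exact sequence
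$$0\to\mathcal L_\chi\xrightarrow{\ \varpi\ }\mathcal L_\chi\to\bF_p\to0.$$
For a finitely generated $O$-module $M$ with an action of $\pi_1(U)$, one has $[M/\varpi M]-[\ker(\varpi|_M)]=\red(M\otimes K)$. The long exact sequence thus gives
$$\sum_k(-1)^k\red\big(H^k_c(\cT^\circ,K)_\chi\big)=\sum_k(-1)^k[H_c^k(Q,\bF_p)].$$
The right-hand side does not depend on $\chi$.

We compare the trivial character with a non-trivial one $\chi$, using the exact sequence of the pair $(\cT,X)$. The group $C$ acts trivially on $H^*(X)$. Classes coming from the ambient spaces have trivial monodromy, so they do not contribute to $G$. As $\dim\cT$ and $\dim X$ have the same parity, we obtain
$$\red\big(H^{n-1}_{\mathrm{prim}}(X)\big)=\red\big(H_\van(\cT,K)_1\big)-\red\big(H_\van(\cT,K)_\chi\big).$$
The permutation $c$ is even, so the twist by $\sgn^n$ plays no role. All non-trivial characters of $C$ occur in $[\lambda]$ with the same multiplicity. Hence the multiplicity of $1$ minus that of $\chi$ equals the trace of $c$ on $[\lambda]$. By the Murnaghan--Nakayama rule, this trace is $(-1)^k$ for $\lambda=(p-k,1^k)$ and is zero for all other $\lambda$.
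\end{proof}

To see which summand contains the cohomology of $X$, we let $X$ acquire a node.

\begin{lemma}
\label{LEM:node}
Let $\gamma\in\pi_1(U)$ be a small loop around a general point of the divisor of singular hypersurfaces. Then $\gamma$ acts trivially on $H_\lambda$ for all $\lambda\neq(d)$.
\end{lemma}

\begin{proof}
Fix $x\in\bP^n$ and consider the linear system of the $\cT_f$ with $f$ singular at $x$. A point $(x_1,\dots,x_d)$ is a base point if and only if $x_1\cdots x_d\in x^{d-1}\cdot V$. Up to a permutation, it is then of the form $(x,\dots,x,y)$.

Let $f_0$ be general among these forms, with polarization $T_0$. Its singular point is a node, so the bilinear form $\beta=T_0(x,\dots,x,\,\cdot\,,\,\cdot\,)$ has kernel $\bC x$. By Bertini's theorem, $\cT_{f_0}$ is smooth outside the base locus. If it is singular at $(x,\dots,x,y)$, then $\beta(y,\,\cdot\,)=0$, and so $y=x$. Therefore $(x,\dots,x)$ is the only singular point.

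Write $x_k=x+u_k$, with $u_k$ in a complement $V'$ of $\bC x$. The local equation of $\cT_{f_0}$ begins with $\sum_{k<l}\beta(u_k,u_l)$, which is non-degenerate on $(V')^d$. So the singular point is an ordinary double point. By the Picard--Lefschetz formula, the image of $\gamma-1$ on $H^{dn-1}(\cT)$ lies in the span of one vanishing cycle $\delta$.

By the equivariant Morse lemma, $\delta$ is represented by a sphere in a real form of the representation $(V')^d$. An element $g\in\fS_d$ acts on its orientation by $\det(g|_{(V')^d})=\sgn(g)^n$. Hence $\delta\in H_{(d)}$. Since $\gamma$ commutes with $\fS_d$, it is the identity on the other isotypic components.
\end{proof}

\begin{proof}[Proof of Theorem C]
The group $\pi_1(U)$ surjects onto the fundamental group of the space of smooth hypersurfaces. The lattice $\Lambda=H^{n-1}_{\mathrm{prim}}(X,\bZ)$ is generated by the vanishing cycles. These are conjugate up to sign, and the monodromy group is generated by the transformations $v\mapsto v\pm\langle v,\delta\rangle\delta$ (see \cite{Lam}).

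It follows that the monodromy acts trivially on the radical of $\Lambda/p\Lambda$. It also follows that a stable subspace not contained in the radical contains one vanishing cycle, and hence all of them. The radical is a proper subspace: for $n$ even $\Lambda$ is unimodular and non-zero, and for $n$ odd $\langle\delta,\delta\rangle=\pm2$. So $\overline H(X)$ is non-zero and irreducible, and $\red(H^{n-1}_{\mathrm{prim}}(X))=[\overline H(X)]$. No vanishing cycle lies in the radical, so the loop $\gamma$ of Lemma \ref{LEM:node} acts non-trivially on $\overline H(X)$.

By that lemma, $\overline H(X)$ does not occur in $\red(H_\lambda)$ for $\lambda\neq(p)$. By Proposition \ref{PROP:congr}, it occurs exactly once in $\red(H_{(p)})$.
\end{proof}

\begin{remark}
For a very general cubic surface, $H_{(3)}$ is spanned by the transcendental lattice of the Hessian K3 surface. This lattice has rank $6$ and discriminant $48$ (see \cite{DvG}), so its reduction modulo $3$ has a non-degenerate quotient of dimension $5$. By Theorem C, this quotient is $\overline H(X)$, the faithful five-dimensional representation of $W(E_6)$ over $\bF_3$.
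\end{remark}

\section{The singular locus of the Hessian of a general cubic}
\label{SEC:cubics}

In this last section $d=3$, $n\geq3$ and $f$ is general, so $e=n-1$. We write $xy=0$ for $T(x,y,\,\cdot\,)=0$. By \cite[Theorems 2.2 and 3.1]{BFP}, $Y=\Sing(\cH_f)$ is the locus where $H_f(x)$ has corank at least $2$. Moreover, the locus of corank exactly $k$ is smooth of codimension $\binom{k+1}{2}$ in $\bP^n$, or empty. In particular, for $n\leq5$ the variety $Y$ is smooth and the corank is $2$ at all of its points.

\subsection{The Sylvester decomposition}
Set
$$\hat Y=\{(x,\ell)\in\bP^n\times G(2,V)\mid xy=0\text{ for all }y\in\ell\}.$$
The subspace $x\cdot\ell\cdot V\subset\Sym^3V$ always has dimension $2n+1$. Thus $\hat Y$ is the zero locus of a general section in a space that generates a vector bundle of rank $2n+1$, and it is smooth of pure dimension $n-3$. The preimage in $\hat Y$ of the locus of corank $k\geq3$ has dimension at most $n-\binom{k+1}2+2(k-2)\leq n-4$. Hence $\hat Y\to Y$ is a desingularization, and it is an isomorphism for $n\leq5$.

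Let $\hat E=\{(x,\ell,y)\mid (x,\ell)\in\hat Y,\ y\in\ell\}$. It comes with a $\bP^1$-bundle $\nu:\hat E\to\hat Y$ and a map $j:\hat E\to\Gamma$ with image $E$. We put
$$\varepsilon=j_*\nu^*:\fh(\hat Y)(-1)\to\fh(\Gamma).$$

\begin{lemma}
\label{LEM:Z}
One has $\rho=\Delta_\Gamma+\varepsilon\circ{}^t\varepsilon$.
\end{lemma}

\begin{proof}
The scheme $\Pi\cap s\Pi$ is $\{(x,y,z)\mid xy=xz=0\}$. Setting $\ell=\langle y,z\rangle$ identifies its open subscheme $\{y\neq z\}$ with a dense open subscheme of $\hat E\times_{\hat Y}\hat E$. The latter is smooth of dimension $n-1$. So the intersection is proper, and every component other than the diagonal has multiplicity one. The sum of these components is the push-forward of $\hat E\times_{\hat Y}\hat E$, which is $\varepsilon\circ{}^t\varepsilon$. The diagonal was treated in Lemma \ref{LEM:rho}.
\end{proof}

\begin{proof}[Proof of Theorem D]
\textbf{(a)} The image of the projector $P=(1-r(s))/2$ on $\ft(\Gamma)$ is $M_{(2,1)}\oplus M_{(1,1,1)}$. By Lemmas \ref{LEM:rho} and \ref{LEM:Z},
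$$-\tfrac12\,(P\varepsilon)\circ({}^t\varepsilon P)\equiv P.$$
The left-hand side is therefore an automorphism of the image of $P$, and it factors through $\fh(\hat Y)(-1)$. This proves the first claim. The Hodge numbers are given by Proposition \ref{PROP:hodge}.

\smallskip
\textbf{(b)} Let $n\leq 5$. Then $E=\hat E$ is a smooth divisor, and its fibers $l$ over $Y$ satisfy $E\cdot l=-2$ by adjunction. Hence ${}^t\varepsilon\circ\varepsilon=-2$. By Lemma \ref{LEM:Z}, $\varepsilon$ identifies $H^{n-3}(Y)(-1)$ with the $(-1)$-eigenspace of $\rho$ on $H^{n-1}(\Gamma)$, and it multiplies the intersection form by $-2$.

The ambient part of this eigenspace corresponds to the image under ${}^t\varepsilon$ of the ambient part of $H^{n-1}(\Gamma)$. For $n=3$ this image is spanned by $1$, and for $n=4$ it is zero. For $n=5$ it is spanned by $H$ and $c_1(B)$, where $B=\ker(H_f|_Y)$, and $c_1(B)=-2H$ rationally by \eqref{EQ:canonical} below. Taking orthogonal complements, we get
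$$\varepsilon:H^{n-3}_{\mathrm{prim}}(Y)(-1)\xrightarrow{\ \sim\ }P\,H_\van(\Gamma)=H_{(2,1)}\oplus H_{(1,1,1)}.$$

We define $\sigma={}^t\varepsilon\circ\tau\circ\varepsilon$. It is the intersection class $E\cdot\tau E$, viewed on $\{(x,y)\in Y\times Y\mid xy=0\}$, and its degree is $\tau E\cdot l$. For $(x,y)\in\Gamma$, the adjugate matrix of $H_f(x)$ is a multiple of $y\cdot{}^ty$. The factor is a section of $\cO_\Gamma(n,-2)$ which vanishes exactly on $E$. Comparing degrees on the fibers $l$ shows that its divisor is $E$. Hence $\tau E$ has class $\cO_\Gamma(-2,n)$, and $\tau E\cdot l=n$.

Finally, under $\varepsilon$ the endomorphism $(-1)^n\sigma$ of $H^{n-3}_{\mathrm{prim}}(Y)$ corresponds to
$$(-1)^n\,\varepsilon\circ{}^t\varepsilon\circ\tau=-2\,P\circ r((1,2))$$
on the image of $P$. In the sign representation, $P\circ r((1,2))=-1$. In the standard representation, $P$ is the orthogonal projection onto a root of $A_2$, and $r((1,2))$ is the reflection in another root. There $P\circ r((1,2))$ acts on the image of $P$ as $1-2\cos^2(\pi/3)=1/2$. The eigenvalues are therefore $2$ on $H_{(1,1,1)}$ and $-1$ on $H_{(2,1)}$.
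\end{proof}

\begin{remark}
For $n=3$, the correspondence $\sigma$ sends a vertex of the pentahedron to the three vertices on the opposite edge. It is the adjacency matrix of the Petersen graph, whose eigenvalues $3$, $1$ and $-2$ have multiplicities $1$, $5$ and $4$. The last eigenspace is spanned by the differences of the characteristic functions of the faces.
\end{remark}

\subsection{Cubic fourfolds}
Let $n=5$. By \cite[Theorem 5.2]{BFP}, $Y$ is a regular surface with Euler characteristic $357$, so $H^2_{\mathrm{prim}}(Y)$ has dimension $354$. We also recall from the proof of \cite[Proposition 4.4]{BFP} the following relations in $\mathrm{Pic}(Y)$:
\begin{equation}
\label{EQ:canonical}
K_Y=-3H-3c_1(B),\qquad 2c_1(B)=-4H.
\end{equation}

\begin{proof}[Proof of Theorem E]
\textbf{(a)} Let $a$, $b$ and $c$ be the dimensions of $H_{(3)}$, $H_{(2,1)}$ and $H_{(1,1,1)}$. By Theorem D, $b+c=354$.

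We obtain two more relations from the Lefschetz fixed point formula on the $14$-fold $\cT$. By the Lefschetz theorems, the ambient cohomology of $\cT$ is, as a representation of $\fS_3$, the difference of $H^*((\bP^5)^3)$ and $H^{14}((\bP^5)^3)$. Counting fixed monomials, we find that its trace is $36-3=33$ for a transposition and $6-0=6$ for a $3$-cycle.

The fixed locus of a transposition is $\{T(x,x,z)=0\}$. Since $X$ is smooth, this is a $\bP^4$-bundle over $\bP^5$, with Euler characteristic $30$. The fixed locus of a $3$-cycle is $X$, with Euler characteristic $27$. So the traces on $H_\van(\cT)$ are $-3$ and $21$. After the twist by $\sgn$ we obtain
$$a-c=3,\qquad a-b+c=21.$$
Hence $a=127$, $b=230$ and $c=124$. By Proposition \ref{PROP:hodge}, the numbers $h^{3,1}$ of the three pieces are $20$, $35$ and $20$, and only the first has $h^{4,0}\neq0$. This gives the stated Hodge numbers.

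\smallskip
\textbf{(b)} By Corollary \ref{COR:coniveau}, for $f$ very general neither $H_{(2,1)}$ nor $H_{(1,1,1)}$ contains a non-zero Hodge class. By Theorem D, the same holds for $H^2_{\mathrm{prim}}(Y)$.

\smallskip
\textbf{(c)} Let $\theta=\det B\otimes\cO_Y(2)$. By \eqref{EQ:canonical}, $2\theta=0$ and $K_Y-3H=-3\theta=\theta$. The Hessian matrix induces a non-degenerate $\cO_Y(1)$-valued quadratic form on the bundle $F=(V\otimes\cO_Y)/B$ of rank $4$. Since $\theta=\det F^*\otimes\cO_Y(2)$, the determinant of this form is a trivialization of $\theta^{\otimes2}$. Its square roots form the unramified double cover $Y'\to Y$ associated with $\theta$.

Let $\tilde Y\to Y$ be the double cover of \cite{BFP}. Its fiber over $x$ consists of the two families of maximal isotropic subspaces of the polar quadric, or equivalently of $F_x$. Trivialize $\cO_Y(1)$ at $x$, and let $W\subset F_x$ be maximal isotropic. Complete a basis $w_1,w_2$ of $W$ to a hyperbolic basis $w_1,w_2,w_1',w_2'$ of $F_x$. The element $w_1\wedge w_2\wedge w_1'\wedge w_2'$ depends only on $W$, and it scales quadratically with the trivialization. Its dual is therefore a well-defined element of $\theta_x$. This element lies in $Y'$, because the Gram determinant of the basis is $1$.

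The construction is algebraic in $(x,W)$, so it is constant on each family and defines a morphism $\tilde Y\to Y'$ over $Y$. Exchanging $w_2$ and $w_2'$ changes both the family of $W$ and the sign of the element. Hence $\tilde Y\simeq Y'$.
\end{proof}

\end{document}
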